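\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathsf H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Optimal regularity of harmonic metrics in families]{Optimal regularity of harmonic metrics in families of parabolic Higgs bundles}
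\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we study the harmonic metric in a real analytic family of stable parabolic Higgs bundles of rank $n$, where the weights may collide and the residues may change Jordan type. We show that the metric is always H\"older continuous in the parameters with exponent $1/(n-1)$, that this exponent is optimal in every rank, and that the metric becomes analytic after a proper base change. We also give a criterion for analyticity in terms of the weights and residues. This extends and corrects a theorem of Kim and Wilkin.
\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic cone metric on a Riemann surface is determined by its conformal class and its cone angles. McOwen \cite{McOwen} constructed these metrics, and Judge \cite{Judge} showed that they vary analytically with the angles, even when a cone degenerates to a cusp.

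Since the work of Hitchin \cite{Hitchin}, the constant curvature equation has been understood as a special case of the self-duality equations. On a punctured surface these were solved by Simpson \cite{Simpson90}, who attached a harmonic metric to every stable parabolic Higgs bundle of degree zero. Kim and Wilkin \cite{KW} studied the corresponding generalisation of Judge's theorem. Their main theorem \cite[Thm.~4.1]{KW} states that the harmonic metric is an analytic function of the weights and the Higgs bundle. It is stated with no condition on the residue of the Higgs field, but Example \ref{ex:rank-two} below shows that one is needed: already in rank two the metric can fail to be differentiable.

Several other results are known. On compact surfaces, analyticity in families is proved in \cite[Thm.~B.1]{HSYZ}. Dimakis, Fredrickson and Yae \cite{DFY} adapt the argument of \cite{KW} to obtain smooth dependence in certain families of fixed flag type. Simpson \cite{Simpson23} studies the twistor space when the pairs (weight, residue eigenvalue) at each puncture are distinct. Heller, Heller and Meneses \cite{HHM1,HHM2} prove analyticity of the rescaled Hitchin metric for strongly parabolic bundles on the sphere, as generic weights and the Higgs field are scaled to zero together. Where the Jordan type of the residue jumps, the general results that we know of give only continuity. See Mochizuki \cite[Sec.~4]{Mochizuki09} for perturbations of the weights, and \cite[Thm.~7.13]{BBT} and \cite{Tran} for nilpotent residues.

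In this paper we determine the regularity of the harmonic metric with no hypothesis on the residues. The complex structure of the surface may vary as well. Metrics with different weights are an infinite distance apart, so regularity is measured on compact subsets of the punctured surface, in every $C^\ell$ norm. The following is the main result.

\begin{theorem}[Theorems \ref{thm:base-change}, \ref{thm:holder} and \ref{thm:sharp}]
Let $h_s$, $s\in S$, be the harmonic metrics of a real analytic family of stable parabolic Higgs bundles of rank $n\ge2$ and degree zero.
\begin{enumerate}
\item The map $s\mapsto h_s$ is locally H\"older continuous with exponent $\frac1{n-1}$.
\item For every $n$ there is a family for which no larger exponent holds.
\item Every point of $S$ has a neighbourhood which is the image of a compact analytic manifold under an analytic map $\psi$ such that $y\mapsto h_{\psi(y)}$ is analytic.
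\end{enumerate}
\end{theorem}

The second result says when no base change is needed. At a puncture $p$, let $m_1(\alpha,\beta)\ge m_2(\alpha,\beta)\ge\cdots$ be the sizes of the Jordan blocks of the graded residue with weight $\alpha$ and eigenvalue $\beta$, followed by zeros. Define
\begin{equation}\label{eqn:factors}
P_{p,k}(x,\lambda)=\prod_{(\alpha,\beta)}\bigl(x-\tau_{\alpha,\beta}(\lambda)\bigr)^{m_k(\alpha,\beta)},\qquad \tau_{\alpha,\beta}(\lambda)=\lambda^{-1}\beta+\alpha-\lambda\bar\beta .
\end{equation}

\begin{theorem}[Theorem \ref{thm:criterion}]
If the coefficients of all the $P_{p,k}$ are analytic in $s$, then so is $h_s$. The converse holds whenever the degrees of the $P_{p,k}$ in $x$ are constant.
\end{theorem}

Judge's theorem is the case $P_{p,1}=(x-\frac12)^2-\frac14\theta^2$, where $2\pi\theta$ is the cone angle. Corollary \ref{cor:cases} gives its analogue in every rank.

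We prove both theorems by reducing them to a single finite-dimensional function, the initial value of a solution of Nahm's equations on a half-line. For small data the reduction uses the loop group method of \cite{DPW}; loop groups and Nahm's equations are also combined near punctures in \cite{HHM2}. A uniform perturbation estimate and a separate analyticity argument then remove the smallness. We do not use the results of \cite{KW}.

\medskip
\noindent{\bf Organisation of the paper.} Section \ref{sec:background} contains the definitions and the results that we quote. Section \ref{sec:local} reduces the Dirichlet problem on a punctured disk to Nahm's equations and studies the resulting model function. Section \ref{sec:global} proves the global analyticity statements, and Section \ref{sec:holder} finds the optimal H\"older exponent.

\section{Background and definitions}\label{sec:background}

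\subsection{Parabolic Higgs bundles and their families}

On the punctured unit disk put $w=\log z$ and $t=-\log|z|^2$. We write $\partial,\db$ for $\partial/\partial w,\partial/\partial\bar w$, so that $\partial\db=d^2/dt^2$ on functions of $t$. A metric is a positive Hermitian matrix $h$. For an endomorphism $u$ we set
\[
u^\dagger=h^{-1}u^*h,\qquad |u|^2=\tr uu^\dagger,\qquad \partial_hu=\partial u+[h^{-1}\partial h,u].
\]
If $u=u^\dagger$ then $\dist(h,he^u)=|u|$. Let $\cW$ be the Banach algebra of matrix functions $\sum b_kz^k$ on $|z|=1$ with norm $\sum(1+|k|)^3|b_k|$.

\begin{definition}[Local datum]
A \emph{local datum} $(\varphi,\alpha)$ consists of a holomorphic matrix function $\varphi$ on the disk with boundary value in $\cW$, and a real diagonal matrix $\alpha$ of \emph{weights}, such that $|\alpha_i-\alpha_j|<1$ and $\varphi_{ij}(0)=0$ whenever $\alpha_i<\alpha_j$. The \emph{graded residue} is formed by the entries $\varphi_{ij}(0)$ with $\alpha_i=\alpha_j$. A metric $h$ is \emph{adapted} if $\dist(h,e^{-t\alpha})=o(t)$ as $t\to\infty$, and \emph{harmonic} if
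\[
R(h,\varphi):=\db(h^{-1}\partial h)-[\varphi,\varphi^\dagger]=0 .
\]
\end{definition}

The Higgs field is $\varphi\,dz/z$. The metric is harmonic exactly when the connections
\begin{equation}\label{eqn:connection}
\nabla^\lambda=d+(h^{-1}\partial h+\lambda^{-1}\varphi)\,dw+\lambda\varphi^\dagger d\bar w
\end{equation}
are flat. We always take $|\lambda|=1$.

Fix a closed connected oriented surface $\bar X$, a nonempty finite set of punctures with complement $X$, and a smooth complex vector bundle $E\to\bar X$ of rank $n$.

\begin{definition}[Analytic family]
Let $S$ be a connected real analytic manifold. An \emph{analytic family} assigns to each $s\in S$ a complex structure on $\bar X$, a holomorphic structure on $E$, a logarithmic Higgs field and weights, all analytic in $s$ with respect to every $C^\ell$ norm. We require a coordinate and a frame at each puncture, holomorphic for all $s$, in which the Higgs field and weights form an analytically varying local datum $(\varphi_s,\alpha(s))$ with $\alpha_1(s)\ge\dots\ge\alpha_n(s)$.
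\end{definition}

Fixing the coordinate and frame amounts, locally on $S$, to a choice of trivialisation. By analyticity, $\varphi_s(0)$ always preserves the coordinate flag with steps at those $i$ for which $\alpha_i\not\equiv\alpha_{i+1}$. A one-sided parameter, such as a cone angle $\theta\ge0$, is included by writing $\theta=\xi^2$, since an even analytic function of $\xi$ is analytic in $\theta$. Parabolic degree and stability are as in \cite{Simpson90}.

\begin{theorem}[Simpson {\cite[Thms.~6 and 7]{Simpson90}}]\label{thm:simpson}
\leavevmode
\begin{enumerate}
\item A stable parabolic Higgs bundle of degree zero has a harmonic metric which is adapted at every puncture. It is unique up to a constant factor.
\item Let $h$ be an adapted harmonic metric for a local datum. For all but finitely many $\lambda$, the monodromy of $\nabla^\lambda$ around the puncture has Jordan blocks of sizes $m_k(\alpha,\beta)$ with eigenvalues $\exp(-2\pi i\tau_{\alpha,\beta}(\lambda))$.
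\end{enumerate}
\end{theorem}

Part (2) is the table of \cite[p.~720]{Simpson90} applied to $\lambda^{-1}\varphi$; see also \cite{Mochizuki07}. The table describes the graded monodromy. This is conjugate to the monodromy when distinct pairs $(\alpha,\beta)$ give distinct eigenvalues, which excludes finitely many $\lambda$.

From now on all members of a family on $\bar X$ are stable of degree zero, and $h_s$ is the harmonic metric normalised by $\det h_s=1$ in a fixed frame at a fixed point of $X$. Analyticity and H\"older continuity of metrics refer to $C^\ell(\Omega)$, for every $\ell$ and every compact subset $\Omega$ of $X$ or of the open punctured disk.

\subsection{The Dirichlet problem on the punctured disk}

We need two standard identities (cf.\ \cite{Simpson88}). For a harmonic metric put
\[
\mathcal Lu=\db\partial_hu-[\varphi,[\varphi^\dagger,u]]=\partial_h\db u-[\varphi^\dagger,[\varphi,u]],\qquad
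\cD u=(\partial_hu,\db u,[\varphi,u],[\varphi^\dagger,u]).
\]
The operator $\mathcal L$ is the linearisation of $R$, and
\begin{equation}\label{eqn:bochner}
\partial\db|u|^2=2\operatorname{Re}\langle\mathcal Lu,u\rangle+|\cD u|^2 .
\end{equation}
Next let $h$ and $h'=he^u$ be any two metrics, and let $d=|u|$. Take matrix entries in an $h$-orthonormal eigenbasis of $u$, and let $u_{ij}=u_i-u_j$ denote the differences of the eigenvalues. Then
\begin{multline}\label{eqn:distance}
\tfrac12\partial\db d^2=\sum_{i,j}\frac{e^{u_{ij}}-1}{u_{ij}}|(\db u)_{ij}|^2+\sum_{i,j}u_{ij}\bigl(e^{u_{ij}}|\varphi'_{ij}|^2-|\varphi_{ij}|^2\bigr)\\
+\tr u\bigl(R(h',\varphi')-R(h,\varphi)\bigr).
\end{multline}
The terms with $i=j$ in the first sum dominate $|\db d|^2$. Taking $\varphi'=\varphi$ therefore gives, in the sense of distributions,
\begin{equation}\label{eqn:subharmonic}
\partial\db d\ge-|R(h,\varphi)|_h-|R(h',\varphi)|_{h'} .
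\end{equation}

\begin{lemma}\label{lem:dirichlet}
For every local datum and every positive Hermitian $b\in\cW$ there is a unique adapted harmonic metric with boundary value $b$. The function $|\varphi|_h$, and the distance between two such metrics for the same datum, are bounded by their maxima on $|z|=1$.
\end{lemma}

\begin{proof}
Let $B$ be the graded residue and $N$ its nilpotent part. Choose a constant metric $b_0$ for which the joint generalised eigenspaces of $\alpha$ and $B$ are orthogonal and $N,N^\dagger,[N,N^\dagger]$ satisfy the $\mathfrak{sl}_2$ relations. Then
\begin{equation}\label{eqn:model-metric}
h_{mod}=b_0e^{-t\alpha}(1+t)^{-[N,N^\dagger]}
\end{equation}
is harmonic for $B$. The norm of $\varphi-B$ decays exponentially in $t$, and hence so does $R(h_{mod},\varphi)$. The Dirichlet problem on a compact surface with boundary is uniquely solvable \cite{Donaldson,Simpson88}. Solve it on $0\le t\le T$ with boundary values $b$ and $h_{mod}$. By \eqref{eqn:subharmonic} the solutions stay a uniformly bounded distance from $h_{mod}$, and those for $T<T'$ are within $Ct/T$ of each other. They therefore converge to the required metric.

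The distance between two solutions and the function $\log|\varphi|_h$ are subharmonic and at most $o(t)$. The maximum principle gives the remaining statements.
\end{proof}

\subsection{Analytic maps}

The next lemma is an elementary case of the Bernstein--Siciak theorem on separately analytic functions \cite{Siciak}.

\begin{lemma}\label{lem:cross}
Let $F(y,\kappa)$ be a bounded map to a complex Banach space, defined for $y$ near $y_0$ in a real Banach space and $\kappa$ in the complex unit disk, and holomorphic in $\kappa$. If its restriction to real $\kappa$ is analytic near $(y_0,0)$, then it is analytic near $(y_0,\kappa)$ for every $\kappa\in(-1,1)$.
\end{lemma}

\begin{proof}
Write $F=\sum F_j(y)\kappa^j$. Then $\|F_j(y)\|\le C$ for real $y$, and the $F_j$ extend holomorphically to a fixed complex ball about $y_0$ with $\|F_j\|\le CM^j$ for some $M\geq1$. Apply the two-constants theorem on half-disks in the lines $y_1+\zeta y_2$, with $y_1,y_2$ real. For each $\eta>0$ this gives $\|F_j\|\le CM^{\eta j}$ on a smaller complex ball independent of $j$. There the series converges for $|\kappa|<M^{-\eta}$.
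\end{proof}

We also use three facts from \cite{BM}.
\begin{itemize}
\item A compact subanalytic set is the image of a compact analytic manifold under an analytic map.
\item An analytic function which vanishes identically on no component becomes locally a monomial times a unit after pullback by a proper surjective analytic map of manifolds.
\item A point in the closure of a subanalytic set is the endpoint of an analytic arc in that set (curve selection).
\end{itemize}

\section{Local study}\label{sec:local}

\subsection{A uniform perturbation estimate}

The point of the following proposition is that the radius $\rho$ does not depend on the weights or on the Jordan type of the residue.

\begin{proposition}\label{prop:uniform}
Let $h$ solve the Dirichlet problem for $(\varphi,\alpha,b)$, with $|\varphi|_b\le M$ on $|z|=1$. Let $\Pi_j$ be constant diagonal projections with sum $I$ which commute with $\varphi$. Suppose that the eigenvalues of $\varphi(z)$ on their images lie in fixed disks at mutual distance at least $\rho_0>0$. Let $Z_1$ be a real and $Z_2$ a complex linear combination of the $\Pi_j$.

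There is $\rho=\rho(n,M,\rho_0,Z_1,Z_2)>0$ and an endomorphism $u(v,\kappa)$ with $|u|_h\le\frac12$, holomorphic in $(v,\kappa)\in\cW\times\C$ for $\sup|v|_b<\rho$ and $|\kappa|<\rho$, with the following property. If $v=v^\dagger$, $\kappa$ is real and $(\varphi+\kappa Z_2,\alpha+\kappa Z_1)$ is a local datum, then
\begin{equation}\label{eqn:perturbed}
|z|^{\kappa Z_1}\,h(I+u)\,|z|^{\kappa Z_1}
\end{equation}
solves the Dirichlet problem for this datum with boundary value $b(I+v)$. Interior $C^\ell$ bounds on $h^{\pm1}$ give interior bounds on the derivatives of $u$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the Dirichlet Green operator of $-\partial\db$ on $0\le t\le T$. All constants below are independent of $T$.

\emph{Step 1: the projections are almost parallel.} This is a form of Simpson's main estimate \cite{Simpson90}. By Lemma \ref{lem:dirichlet}, $|\varphi|\le M$ everywhere. Writing $\Pi_j$ as a contour integral of the resolvent of $\varphi$ gives
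\begin{equation}\label{eqn:commutators}
|\Pi_j|\le C,\qquad|[\Pi_j,u]|\le C|[\varphi,u]|,\qquad|[\Pi_j^\dagger,u]|\le C|[\varphi^\dagger,u]| .
\end{equation}
Put $y=|\Pi_j|^2-\rank\Pi_j$. Then $2y=|\Pi_j-\Pi_j^\dagger|^2\le|[\Pi_j,\Pi_j^\dagger]|^2$. Since $\mathcal L\Pi_j=0$, equations \eqref{eqn:bochner} and \eqref{eqn:commutators} give $\partial\db y=|\cD\Pi_j|^2\ge cy$. As $y$ is bounded, it decays exponentially at a uniform rate. Also $|\partial y|\le C\sqrt y\,|\cD\Pi_j|\le C|\cD\Pi_j|^2$. So for small $\delta>0$ the function $e^{\delta t}y$ is bounded and
\[
\partial\db(e^{\delta t}y)\ge\tfrac12e^{\delta t}|\cD\Pi_j|^2 .
\]
Since $|\cD\Pi_j|\le e^{-\delta t}+e^{\delta t}|\cD\Pi_j|^2$, the function $\omega=\sum_j|\cD\Pi_j|$ satisfies $\Gamma\omega\le C$.

\emph{Step 2: the linear estimate.} Put $k=I+u$ and
\[
\db_\kappa=\db-\tfrac\kappa2\ad Z_1,\quad\partial_\kappa=\partial_h+\tfrac\kappa2\ad Z_1^\dagger,\quad\varphi_\kappa=\varphi+\kappa Z_2,\quad\varphi_\kappa^\dagger=\varphi^\dagger+\kappa Z_2^\dagger .
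\]
We use these formulas for complex $\kappa$ too. For real $\kappa$, the harmonicity of \eqref{eqn:perturbed} reads
\begin{equation}\label{eqn:k-equation}
\db_\kappa\partial_\kappa u-[\varphi_\kappa,[\varphi_\kappa^\dagger,u]]=(\db_\kappa u)k^{-1}\partial_\kappa u-[\varphi_\kappa,u]k^{-1}[\varphi_\kappa^\dagger,u]-kR_\kappa,
\end{equation}
where
\[
R_\kappa=\tfrac\kappa2(\db Z_1^\dagger+\partial_hZ_1)-\tfrac{\kappa^2}4[Z_1,Z_1^\dagger]-\kappa[Z_2,\varphi^\dagger]-\kappa[\varphi,Z_2^\dagger]-\kappa^2[Z_2,Z_2^\dagger].
\]
Note that $|R_\kappa|\le C|\kappa|\omega$. Move the term $\frac\kappa2[\db Z_1^\dagger,u]$ to the right, and write \eqref{eqn:k-equation} as $\mathcal L_\kappa u=\mathcal N(u)$. Every term of $(\mathcal L_\kappa-\mathcal L)u$ is a commutator. Using $\langle[Y,\cdot\,],u\rangle=\langle\,\cdot\,,[Y^\dagger,u]\rangle$ and \eqref{eqn:commutators}, we find $|\langle(\mathcal L_\kappa-\mathcal L)u,u\rangle|\le C|\kappa||\cD u|^2$. For small $\kappa$, \eqref{eqn:bochner} now gives
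\[
\partial\db|u|^2\ge\tfrac12|\cD u|^2-2|u||\mathcal L_\kappa u| .
\]
Applying $\Gamma$, we obtain
\begin{equation}\label{eqn:linear-estimate}
\|u\|_*:=\sup|u|+\bigl(\sup\Gamma|\cD u|^2\bigr)^{1/2}\le C\Bigl(\sup_{t\in\{0,T\}}|u|+\sup\Gamma|\mathcal L_\kappa u|\Bigr).
\end{equation}
In particular the Dirichlet problem for $\mathcal L_\kappa$, which has index zero, is uniquely solvable. (The norm $\|\cdot\|_*$ is modelled on the one used for quadratic backward stochastic equations in \cite{Tevzadze}.)

\emph{Step 3: iteration.} By Step 1 and the Cauchy--Schwarz inequality, if $\|u\|_*,\|u'\|_*\le\frac12$ then
\begin{align*}
\Gamma|\mathcal N(u)|&\le C(\|u\|_*^2+|\kappa|),\\
\Gamma|\mathcal N(u)-\mathcal N(u')|&\le C(\|u\|_*+\|u'\|_*+|\kappa|)\|u-u'\|_* .
\end{align*}
Impose $u=v$ at $t=0$ and $u=0$ at $t=T$. By \eqref{eqn:linear-estimate}, for small $\rho$ the Picard iterates converge to a solution $u_T$, which is unique in a small ball of fixed radius and holomorphic in $(v,\kappa)$. Small bounded solutions of elliptic systems with quadratic growth in the gradient are smooth and satisfy interior estimates \cite[Ch.~8]{LU}.

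For real data the equation is invariant under $u\mapsto u^\dagger$, so $u_T=u_T^\dagger$. The distance from the resulting metric \eqref{eqn:perturbed} to the solution given by Lemma \ref{lem:dirichlet} is subharmonic, zero at $t=0$ and $o(T)$ at $t=T$. It therefore tends to zero on compact sets as $T\to\infty$. By Vitali's theorem $u_T$ converges for complex data as well.
\end{proof}

\subsection{The model function}

Fix a partial coordinate flag in $\C^n$. Let $\cR$ be the set of pairs $(B,\alpha)$ such that $B$ preserves the flag and $\alpha$ is real, diagonal, nonincreasing and constant on each step. If $\varphi=B$ and $b$ are constant, then by uniqueness the solution of the Dirichlet problem depends only on $t$. The \emph{model function} is
\[
\HH(b,B,\alpha)=-h^{-1}\dot h\big|_{t=0} .
\]
For $\rho>0$, scalars $\beta\in\C$, $a\in\R$ and invertible $g$ preserving the flag,
\begin{equation}\label{eqn:symmetries}
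\begin{gathered}
\HH(b,\rho B+\beta,\rho\alpha+a)=\rho\,\HH(b,B,\alpha)+a,\\
\HH(g^*bg,B,\alpha)=g^{-1}\HH(b,gBg^{-1},\alpha)g .
\end{gathered}
\end{equation}
The first identity removes the restriction $|\alpha_i-\alpha_j|<1$. In rank one, $\HH=\alpha$.

Take $b=I$ and write $h=g^*g$, where $\dot g=\frac12gh^{-1}\dot h$ and $g(0)=I$. Then $H(t)=-gh^{-1}\dot hg^{-1}$ and $B(t)=gBg^{-1}$ satisfy Nahm's equations (cf.\ \cite{Kronheimer,Biquard96})
\begin{equation}\label{eqn:nahm}
\dot H=-[B,B^*],\qquad\dot B=-\tfrac12[H,B].
\end{equation}
Let $\beta_i$ be the eigenvalues of $B$, and put $f(t)=|B(t)|^2-\sum|\beta_i|^2\ge0$.

\begin{lemma}\label{lem:model}
\leavevmode
\begin{enumerate}
\item The function $f$ is nonincreasing, and $f\le C(n)t^{-2}$.
\item $\HH$ is continuous, and $|\HH(I,B,\alpha)-\HH(I,B,\alpha')|\le|\alpha-\alpha'|$.
\item For all but finitely many $\lambda$, the invariant factors of $A(\lambda)=\lambda^{-1}B+\HH-\lambda B^\dagger$ are the polynomials \eqref{eqn:factors} of $(B,\alpha)$. Moreover $|H(t)|^2=|\alpha|^2+2f(t)$.
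\item For $(b,B,\alpha)$ in a compact set, $\HH(\cdot,B,\alpha)$ extends holomorphically to a ball of fixed radius about $b$, with a fixed bound.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\ddot f=|[B,B^*]|^2+|[H,B]|^2$, and $|[B,B^*]|\ge cf$ by Henrici's inequality \cite{Henrici}. So $\ddot f\ge cf^2$, and comparison with $C/t^2$ gives the bound. A bounded convex function on a half-line is nonincreasing.

(2) Let $d(t)$ be the distance between the solutions $h,h'$ for two sets of data with $b=I$. Then $\dot d(0)$ is the distance between the two values of $\HH$. If only $\alpha$ changes, then $d$ is convex and $d\le|\alpha-\alpha'|t+o(t)$, which gives the Lipschitz bound.

Suppose that only $B$ changes. By (1) and convexity, $\int_t^\infty|[B,B^*]|^2\le-\dot f(t)\le Ct^{-3}$. Summing over dyadic intervals gives $\int_T^\infty|[B,B^*]|\le C/T$, and likewise for $B'$. Since $d=o(t)$, inequality \eqref{eqn:subharmonic} with zero Higgs field gives $\dot d(T)\le C/T$. On $[0,T]$, the same inequality with Higgs field $B'$ gives $\ddot d\ge-C_{T,h}|B-B'|$ for $B'$ near $B$. Hence $\dot d(0)\le C/T+C_{T,h}|B-B'|$. Together with \eqref{eqn:symmetries} this proves continuity.

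(3) The monodromy of \eqref{eqn:connection} around $t=0$ is $e^{-2\pi iA(\lambda)}$. Scale the data so that $A$ is small and apply Theorem \ref{thm:simpson}. The constant term of $\tr A(\lambda)^2$ then gives $|H|^2-2|B|^2=|\alpha|^2-2\sum|\beta_i|^2$, and the same argument applies at every $t$.

(4) By scaling and (2) we may assume that $B$ and $\HH$ are small. The map sending an initial value $H$ of the ordinary differential equation to $h(1)$ is then close to $H\mapsto be^{-H}$. Consequently
\begin{equation}\label{eqn:time-one}
\text{for small data, $\HH$ is an analytic function of $(b,B,h(1))$.}
\end{equation}
Now apply Proposition \ref{prop:uniform} with a single projection and constant $v$.
\end{proof}

Let $(B,\alpha)$ depend continuously on a parameter $y$. Part (4) and Lemma \ref{lem:cross}, applied finitely many times along a segment of metrics, show that
\begin{equation}\label{eqn:all-b}
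\text{if $\HH$ is analytic near $(b_0,y_0)$, then it is analytic near $(b,y_0)$ for every $b$.}
\end{equation}

\subsection{Reduction to the model function}\label{subsec:reduction}

Let $\Lambda$ be the algebra of matrix loops on $|\lambda|=1$ with absolutely convergent Fourier series. Let $\Lambda_\pm$ be the subalgebras of series in $\lambda^{\pm1}$, and put $Y^\star(\lambda)=Y(-\lambda)^*$. Consider products $L_-hL_+$, with $h$ constant and invertible and $L_\pm$ invertible in $\Lambda_\pm$ with constant term $I$. They form an open set, on which the three factors are unique and holomorphic (Birkhoff factorisation). If the product is fixed by $\star$, then $L_-=L_+^\star$ and $h=h^*$.

Fix a real block scalar matrix $a=\bigoplus a_cI$, where the $a_c$ are strictly decreasing and any two differ by less than one. Let $\varphi$ be holomorphic and small in $\cW$, with $\varphi(0)$ block upper triangular, and let $B$ be the block diagonal part of $\varphi(0)$. For \emph{any} block diagonal Hermitian $H$ near $a$, put $A=\lambda^{-1}B+H-\lambda B^*$, so that $A^\star=A$. Consider the equation
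\begin{equation}\label{eqn:frobenius}
\partial V+[A,V]=\lambda^{-1}V(\varphi-B).
\end{equation}
We seek $V-I$ in the Banach algebra of series $\sum_{k\ge0}V_kz^k$, with $V_k\in\Lambda$, $V_0$ strictly block upper triangular, and norm $\sum(1+k)^3\|V_k\|$. On this algebra $\partial+\ad a$ multiplies entries by the numbers $k+a_c-a_{c'}$, which are at least some $\gamma_0>0$. A Neumann series therefore solves \eqref{eqn:frobenius}, analytically in $(\varphi,H)$, with $\|V-I\|\le C\|\varphi\|$.

Put $\Psi=e^{wA}V$, so that $\Psi^{-1}\partial\Psi=\lambda^{-1}\varphi+H-\lambda B^*$. Wherever there is a Birkhoff factorisation
\begin{equation}\label{eqn:birkhoff}
\Psi^\star\Psi=V^\star e^{-tA}V=L^\star hL,
\end{equation}
write $h=h[\varphi,H]$. It exists on $|z|=1$, where $h[\varphi,H]\in\cW$ is analytic in $(\varphi,H)$ and $h[0,H]=I$. If it exists on a compact subset of the open punctured disk, then it exists there for nearby $(\varphi,H)$ and is analytic in them.

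\begin{lemma}\label{lem:loop}
There is $\eps=\eps(n,a)>0$ with the following property. Let $(\varphi,\alpha)$ be a local datum with $\alpha$ nonincreasing and $\|\varphi\|,|\alpha-a|<\eps$, and let $H=\HH(I,B,\alpha)$. Then $h[\varphi,H]$ is defined on the whole punctured disk and is an adapted harmonic metric for $(\varphi,\alpha)$. The monodromy of its connection \eqref{eqn:connection} is $LV^{-1}e^{-2\pi iA}VL^{-1}$.
\end{lemma}

\begin{proof}
Let $H(t),B(t)$ be the solution of \eqref{eqn:nahm} for $(B,\alpha)$, which is block diagonal. Define $K(t)\in\Lambda_+$ by $\dot K=(-\frac12H(t)+\lambda B(t)^*)K$ and $K(0)=I$. Equations \eqref{eqn:nahm} say that $\lambda^{-1}B(t)+H(t)-\lambda B(t)^*=KAK^{-1}$. Hence $\frac d{dt}K^\star K=-K^\star KA$, and so $K^\star K=e^{-tA}$. The constant term of $K$ is $g$.

By Lemma \ref{lem:model} applied to each block, $|B(t)|+|H(t)-a|\le C\eps$. Thus $K=|z|^aK_1$, where $K_1$ is block diagonal and $\|K_1^{\pm1}\|\le Ce^{C\eps t}$. For small $\eps$ the loop $\tilde V=KVK^{-1}$ therefore satisfies
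\[
\|\tilde V-I\|\le C\eps|z|^{\gamma_0}e^{C\eps t}\le C\eps .
\]
So $\tilde V^\star\tilde V=\tilde L^\star\tilde h\tilde L$ with $\tilde h$ uniformly close to $I$. Since $\Psi^\star\Psi=K^\star\tilde V^\star\tilde VK$, the factorisation \eqref{eqn:birkhoff} exists everywhere, with $h=g^*\tilde hg$. This is positive and a bounded distance from $g^*g$, so it is adapted.

Put $F=\Psi L^{-1}=(\Psi^\star)^{-1}L^\star h$. The first expression shows that $F^{-1}\partial F\in\lambda^{-1}\varphi+\Lambda_+$ and $F^{-1}\db F\in\lambda\Lambda_+$. The second shows that $F^{-1}\partial F\in h^{-1}\partial h+\lambda^{-1}\Lambda_-$ and $F^{-1}\db F\in\lambda\varphi^\dagger+\Lambda_-$. Hence $\nabla^\lambda=d+F^{-1}dF$, which is flat and has the stated monodromy.
\end{proof}

Next we prescribe the boundary value. Let $G\in\cW$ be near $I$ and holomorphic in the disk, with $G(0)$ upper triangular with positive diagonal. Let $G_0$ be the block diagonal part of $G(0)$. After decreasing $\eps$, the metric
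\begin{equation}\label{eqn:formula}
G^*\,h\bigl[G\varphi G^{-1},\;G_0\HH(G_0^*G_0,B,\alpha)G_0^{-1}\bigr]\,G
\end{equation}
is adapted and harmonic for $(\varphi,\alpha)$. By Lemma \ref{lem:model}(4) and the identity $h[0,H]=I$ on $|z|=1$, its boundary value differs from $G^*G$ by a function of $G$ which is $O(\eps)$ in $C^1$. The derivative of $G\mapsto G^*G$ at $I$ is an isomorphism onto the Hermitian elements of $\cW$. So for small $\eps$ and $b$ near $I$, the solution of the Dirichlet problem is \eqref{eqn:formula}, with $G$ determined by the implicit function theorem.

Now consider an analytic family of local data near $s_0$, and let $\beta_j$ be the distinct eigenvalues of $\varphi_{s_0}(0)$. Choose a basis of generalised eigenvectors which is adapted to the flag and makes $\varphi_{s_0}(0)$ triangular, and apply to it the spectral projections $\Pi_j$ of $\varphi_s(z)$. On a smaller disk, and for $s$ in a neighbourhood $U$ of $s_0$, this gives a frame in which the $\Pi_j$ are constant and diagonal. Group the frame into \emph{blocks} $c$, one for each pair (weight, eigenvalue) at $s_0$. Let $B_c(s)$ and $\alpha_c(s)$ be the corresponding diagonal blocks of $\varphi_s(0)$ and $\alpha(s)$, and put
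\[
\HH_c(b,s)=\HH(b,B_c(s),\alpha_c(s)).
\]

\begin{definition}[Good map]
An analytic map $\psi:\tilde S\to U$ is \emph{good} if every $\HH_c(b,\psi(y))$ is analytic in $(b,y)$. Two good arcs $\psi(r),\psi'(r)$ have \emph{contact of order $N\geq1$} if $\psi-\psi'=O(r^N)$ and $\HH_c(b,\psi)-\HH_c(b,\psi')=O(r^N)$ for all $c$ and $b$.
\end{definition}

\begin{proposition}\label{prop:reduction}
After shrinking the disk and $U$, the solutions $h_{s,b}$ of the Dirichlet problem have the following properties. If $\psi$ is good, then $h_{\psi(y),b}$ is analytic in $(y,b)$ for all positive $b\in\cW$. If two good arcs have contact of order $N$, then $h_{\psi(r),b}-h_{\psi'(r),b}=O(r^N)$ for all $b$. The disk need not be shrunk if $\varphi_s$ is constant in $z$.
\end{proposition}

\begin{proof}
Let $Z_2=\sum\beta_j\Pi_j$. Choose a small real combination $Z_1$ of the $\Pi_j$ such that $a=\alpha(s_0)+Z_1$ takes different values on different blocks, and order the blocks by decreasing $a$. Then $\varphi_s(0)$ is block upper triangular. Consider the data
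\[
\bigl(\varphi_s-(1-\kappa)Z_2,\ \alpha(s)+(1-\kappa)Z_1\bigr),\qquad0\le\kappa\le1 .
\]
Fix $\kappa_0\in(0,1)$ with $\kappa_0(|Z_1|+|Z_2|)<\eps/4$. The matrix $\varphi_{s_0}(0)-Z_2$ is strictly triangular. By rescaling the frame and shrinking the disk and $U$, we can therefore make $\|\varphi_s-Z_2\|$ and $|\alpha(s)-\alpha(s_0)|$ much smaller than $\eps$ and than every $\kappa_0|\beta_i-\beta_j|$, $i\ne j$.

For $\kappa$ near $\kappa_0$ and $b$ near $I$, the solution is given by \eqref{eqn:formula}, with model function $\bigoplus\HH_c+(1-\kappa)Z_1$. Both assertions follow there from the analytic implicit function theorem.

Proposition \ref{prop:uniform} applies with a uniform radius for $\kappa\in[\kappa_0,1]$ and for boundary values near any compact segment of positive elements of $\cW$. Finitely many applications of Lemma \ref{lem:cross} therefore carry the analyticity from $\kappa_0$ to $1$, and then from $I$ to any $b$. At each step, the analyticity already obtained supplies the local bounds on $h^{\pm1}$ needed for the next.

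Finally, consider the Taylor coefficients in $r$ of the difference of the solutions along two arcs. They are analytic in $(\kappa,b)$ along these paths. Those of order less than $N$ vanish near $(\kappa_0,I)$, so they vanish throughout.
\end{proof}

\subsection{Analyticity of the model function}

Let $N$ be nilpotent and choose $b_0$ as in \eqref{eqn:model-metric}. Then $\HH(b_0,N,0)=[N,N^\dagger]$, and
\[
A_0(\lambda)=\lambda^{-1}N+[N,N^\dagger]-\lambda N^\dagger
\]
is the image of a nonzero nilpotent element of $\mathfrak{sl}_2$, so it is conjugate to $N$. Different values of $\lambda$ give different nilpotent lines in $\mathfrak{sl}_2$. The kernels of $m+1$ such lines span the irreducible representation $\operatorname{Sym}^m\C^2$. Hence
\begin{equation}\label{eqn:span}
\text{the spaces $\ker\ad A_0(\lambda)$ for any $2n-1$ values of $\lambda$ span $\mathfrak{gl}_n$.}
\end{equation}

\begin{proposition}\label{prop:model-criterion}
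If the polynomials \eqref{eqn:factors} of $(\varphi_s,\alpha(s))$ have analytic coefficients, then the identity map of a neighbourhood of $s_0$ is good.
\end{proposition}

\begin{proof}
Each polynomial is the product of the corresponding polynomials of the blocks. Choose $2n-1$ values of $\lambda$ for which the factors belonging to different blocks are coprime at $s_0$. For these $\lambda$ the factors are analytic in $s$ and have constant degree.

Fix a block. By \eqref{eqn:symmetries} we may assume that its data at $s_0$ are $(N,0)$. Let $C_s(\lambda)$ be the direct sum of the companion matrices of its polynomials $P_k$. Since $P_{k+1}$ divides $P_k$, the centraliser of $C_s(\lambda)$ has the constant dimension $e=\sum(2k-1)\deg P_k$. Put $A=\lambda^{-1}B_c(s)+H-\lambda b^{-1}B_c(s)^*b$, and consider the linear map
\[
\mathcal T:Y\mapsto AY-YC_s(\lambda).
\]
At $(b,s,H)=(b_0,s_0,[N,N^\dagger])$ its kernel has dimension $e$ and contains an invertible matrix $Y_0$. Near this point, the condition $\dim\ker\mathcal T\ge e$ is the vanishing of a Schur complement, which is an analytic equation in $(b,s,H)$. By Lemma \ref{lem:model}(3) and semicontinuity in $\lambda$, it holds when $H=\HH_c(b,s)$.

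If the derivative of this equation in $H$ kills $\dot H$, then $\dot HY_0$ lies in the image of $\mathcal T$. This means that $\dot H$ lies in the image of $\ad A_0(\lambda)$, so it is orthogonal to $\ker\ad A_0(\lambda)$ for the trace form. By \eqref{eqn:span}, the equations for the chosen values of $\lambda$ together have injective derivative in $H$. Their continuous solution $\HH_c$ is therefore analytic near $(b_0,s_0)$, and \eqref{eqn:all-b} finishes the proof.
\end{proof}

The next lemma is close to Biquard's theorem \cite{Biquard98} that the hyperk\"ahler metrics on coadjoint orbits are algebraic. We need it across all orbits at once.

\begin{lemma}\label{lem:semialgebraic}
The function $\HH$ is semialgebraic.
\end{lemma}

\begin{proof}
By \eqref{eqn:symmetries} it suffices to treat $b=I$ and upper triangular $B$. On the connected open set $\cR^\circ$ where $\alpha_1>\dots>\alpha_n$, all blocks have rank one. So $\HH$ is analytic there, by Proposition \ref{prop:reduction} and \eqref{eqn:time-one}. By Lemma \ref{lem:model}(3) it satisfies the polynomial equations
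\[
\det\bigl(x-A(\lambda)\bigr)=\prod_j\bigl(x-\lambda^{-1}B_{jj}-\alpha_j+\lambda\bar B_{jj}\bigr).
\]
Take $N$ regular nilpotent, normalised so that $b_0=I$. At $(N,0)$, the kernel of the derivative of these equations in $H$ is given by $\tr\dot HA_0(\lambda)^j=0$ for all $j$ and $\lambda$. The powers of $A_0(\lambda)$ span its centraliser, so this kernel is zero by \eqref{eqn:span}. Hence $\HH$ is algebraic near $(N,0)$. By analytic continuation, each of its real coordinates satisfies a nonzero polynomial relation on $\cR^\circ$. Being continuous, it is semialgebraic on $\cR^\circ$ and on its closure.
\end{proof}

\begin{proposition}\label{prop:resolution}
Given finitely many functions $\HH_c$ and a closed ball $U_1\subset U$, there is a compact analytic manifold $\tilde S$ and a map $\psi:\tilde S\to U$ with image $U_1$ which is good for all of them.
\end{proposition}

\begin{proof}
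Let $f_i(b,s)$ be the real coordinates of the $\HH_c$, where $b$ now denotes the tuple of metrics. By Lemmas \ref{lem:model}(4) and \ref{lem:semialgebraic}, there is $m$ such that for each $s$ and $i$ some nonzero polynomial $Q_i(b,x)$ of degree at most $m$ vanishes on the graph of $f_i(\cdot,s)$. If $Q_i$ has least degree, then $\partial_xQ_i$ does not vanish identically on this graph.

Fix a closed ball of metrics. Consider the tuples $(s,b_1,(Q_i),(x_i))$ such that $s\in U_1$, $b_1$ lies in the ball, $x_i=f_i(b_1,s)$, and $Q_i$ is a polynomial of degree at most $m$ and norm one vanishing on the graph of $f_i(\cdot,s)$. They form a compact subanalytic set, which is the image of a compact analytic manifold $\tilde S$. On $\tilde S$ put $\Delta_i=\partial_xQ_i(b_1,x_i)$ and $\Delta=\prod\Delta_i$. Discard the components on which $\Delta\equiv0$; the others still map onto $U_1$. After a further proper surjective map, $\Delta$ is locally a monomial times a unit.

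Work near a point $y_0\in\tilde S$. After division by $\Delta\Delta_i$, the equation $Q_i(b_1+\Delta^2v,\,x_i+\Delta\eta)=0$ takes the form $\eta+O(|v|+\eta^2)=0$, with coefficients analytic in $y\in\tilde S$. It has an analytic solution $\eta=\sum_{|k|\ge1}\eta_k(y)v^k$, where the $\eta_k$ are holomorphic and bounded by $C^{|k|}$ on a fixed polydisk about $y_0$.

Let $c_k(y)$ be the Taylor coefficients of $f_i(\cdot,\psi(y))$ at $b_1(y)$. They are continuous by Lemma \ref{lem:model}. Where $\Delta\ne0$, uniqueness in the implicit function theorem gives $c_k=\eta_k/\Delta^{2|k|-1}$ for $|k|\geq1$. If the quotient of an analytic function by a monomial is bounded at real points, then the monomial divides the function. So $c_k$ is holomorphic on the polydisk, and the maximum principle on the distinguished boundary gives $|c_k|\le C_1^{|k|}$. Thus $f_i$ is analytic near $(b_1(y_0),y_0)$, and \eqref{eqn:all-b} applies.
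\end{proof}

\section{Analytic dependence of the harmonic metric}\label{sec:global}

We now return to an analytic family on $\bar X$. Fix $s_0$, and choose disjoint disks and a neighbourhood $U$ as in Proposition \ref{prop:reduction}. Goodness and contact refer to the blocks at all the punctures.

\begin{proposition}\label{prop:gluing}
If $\psi$ is good, then $h_{\psi(y)}$ is analytic in $y$. If two good arcs have contact of order $N$, then $h_{\psi(r)}-h_{\psi'(r)}=O(r^N)$.
\end{proposition}

\begin{proof}
The metric $\det h_s$ is obtained from a linear Poisson equation on $\bar X$ with analytic data, so it is analytic in $s$. Let $\Sigma$ be the complement of the disks $|z|<\frac12$. Given boundary values $b$ on the circles $|z|=1$, first solve the Dirichlet problem on the punctured disks. Then solve it on $\Sigma$ with the resulting values on $|z|=\frac12$, and let $\Phi(y,b)$ be the restriction of this second solution to $|z|=1$.

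The linearised problem on $\Sigma$ is invertible by \eqref{eqn:bochner}. Together with Proposition \ref{prop:reduction}, this shows that $\Phi$ is analytic near each point $(y,h_{\psi(y)}|_{|z|=1})$. It preserves the condition $\det b=\det h_{\psi(y)}$, which we impose. At a fixed point the two solutions agree on the boundary of their overlap, so they glue, and the result is $h_{\psi(y)}$ by uniqueness.

The derivative $D_b\Phi$ is compact, by interior regularity. Suppose that it fixes a trace-free self-adjoint $v$. Let $u_{in}$ and $u_{out}$ be the variations of the two solutions, which are killed by $\mathcal L$. By Lemma \ref{lem:dirichlet}, $|u_{in}|\le\max|v|$. Hence the subharmonic function $|u_{out}|^2$ attains its maximum in the interior of $\Sigma$, and is constant. It follows that $|u_{in}|^2$ has an interior maximum on each disk and is constant too. By \eqref{eqn:bochner} both variations are killed by $\cD$. They therefore glue to a parallel self-adjoint endomorphism commuting with the Higgs field. Its eigenspaces split the parabolic Higgs bundle, so by stability it is scalar, and $v=0$.

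Thus $I-D_b\Phi$ is invertible, and the analytic implicit function theorem gives the first assertion. Along two arcs with contact of order $N$ the maps $\Phi$ agree modulo $r^N$, and hence so do their fixed points and the glued metrics.
\end{proof}

Propositions \ref{prop:resolution} and \ref{prop:gluing} together give the following.

\begin{theorem}\label{thm:base-change}
Every $s_0\in S$ has a neighbourhood which is the image of a compact analytic manifold under an analytic map $\psi$ such that $h_{\psi(y)}$ is analytic in $y$. In particular $h_s$ is continuous, and its value at each point of $X$ is a subanalytic function of $s$.
\end{theorem}

\begin{theorem}\label{thm:criterion}
If the coefficients of all the $P_{p,k}$ are analytic in $s$, then $h_s$ is analytic. Conversely, if $h_s$ is analytic and the degrees of the $P_{p,k}$ are constant, then their coefficients are analytic.
\end{theorem}

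\begin{proof}
The first statement follows from Propositions \ref{prop:model-criterion} and \ref{prop:gluing}.

If $h_s$ is analytic, then so is the monodromy $M(s,\lambda)$ of $\nabla^\lambda$ around $p$. Fix $s_0$, a value $\lambda_0$ at which distinct pairs $(\alpha,\beta)$ give distinct eigenvalues, and $j\ge1$. Choose generators $v_1,\dots,v_j$ of the $j$ largest cyclic summands of $M(s_0,\lambda_0)$, and let $W(s,\lambda)$ be the $M(s,\lambda)$-invariant subspace that they generate.

On an invariant subspace with $j$ generators, the characteristic polynomial divides the product of the $j$ largest invariant factors. By Theorem \ref{thm:simpson} and semicontinuity in $\lambda$, we get $\dim W\le\deg(P_{p,1}\cdots P_{p,j})$. Equality holds at $(s_0,\lambda_0)$, and hence nearby. So $W$ varies analytically, and the eigenvalues of $M|_W$ are the numbers $e^{-2\pi i\tau}$, where $\tau$ runs over the roots of $P_{p,1}\cdots P_{p,j}$. Taking a logarithm of $M|_W$ shows that this product is analytic in $s$ for $\lambda$ near $\lambda_0$. Dividing successive products and interpolating in $\lambda$ finishes the proof.
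\end{proof}

\begin{corollary}\label{cor:cases}
The metric $h_s$ is analytic near $s_0$ if one of the following holds at each puncture.
\begin{enumerate}
\item The $n$ pairs $(\alpha,\beta)$ at $s_0$ are distinct.
\item The residues $\varphi_s(0)$ are upper triangular, and at $s_0$ each pair $(\alpha,\beta)$ has a single Jordan block.
\item The weights and the conjugacy class of the graded residue on each weight space are constant.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first two cases each $B_c(s)$ is cyclic for $s$ near $s_0$, and so are its graded pieces. Hence $P_{p,k}=1$ for $k>1$, and $P_{p,1}$ is a product of $n$ analytic linear factors. In the third case the polynomials are constant.
\end{proof}

Case (2) allows weights and eigenvalues to collide simultaneously. It contains the degeneration of cones to cusps studied in \cite{Judge} and \cite{KW}.

\begin{example}\label{ex:rank-two}
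Let $E$ be the trivial bundle of rank $n\geq 2$ on $\mathbb P^1$. At $n+1$ points of $\C^*$ choose lines in general position in $\C^n$. Give each line the weight $(n-1)\epsilon$ and each quotient the weight $-\epsilon$, where $0<\epsilon<1/n(n+1)$. A constant subbundle of rank $0<k<n$ contains at most $k$ of the lines, so its parabolic degree is at most $-k\epsilon$. Nonconstant subbundles have negative degree, and hence negative parabolic degree. So $E$ is stable of degree zero. Adding punctures at $0$ and $\infty$ with zero weights, we obtain an analytic family of stable parabolic Higgs bundles
\begin{equation}\label{eqn:example}
\bigl(E,\;B\,dz/z\bigr),\qquad B\in\mathfrak{gl}_n .
\end{equation}

Take $n=2$ and $B=\left(\begin{smallmatrix}0&s\\1&0\end{smallmatrix}\right)$ with $s\in\R$. By Theorem \ref{thm:simpson}, the monodromy of $\nabla^1$ around $0$ has trace $2$ for $s\ge0$ and $2\cosh(4\pi\sqrt{-s})$ for $s\le0$. This is not differentiable at $s=0$, so neither is $h_s$. Thus the triangularity in Corollary \ref{cor:cases}(2) cannot be dropped.
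\end{example}

\section{The optimal H\"older exponent}\label{sec:holder}

\subsection{The H\"older estimate}

We first show that H\"older estimates pass from the model function to the metric without loss.

\begin{lemma}\label{lem:holder-transfer}
Let $0<\gamma\le1$ be rational. If the functions $\HH_c$ at $s_0$ are locally $\gamma$-H\"older, then $h_s$ is $\gamma$-H\"older near $s_0$. The same holds for the solutions $h_{s,b(s)}$ of Proposition \ref{prop:reduction}, for any analytic $b(s)$.
\end{lemma}

\begin{proof}
Take $\psi$ from Proposition \ref{prop:resolution}. Use a Sobolev Hilbert norm, so that $\|h_{\psi(y)}-h_{\psi(y')}\|^2$ is analytic on $\tilde S\times\tilde S$. If the estimate fails, then curve selection gives analytic arcs $y(r),y'(r)$ along which
\[
\|h_{\psi(y)}-h_{\psi(y')}\|\big/|\psi(y)-\psi(y')|^\gamma\to\infty .
\]
Let $m$ be the order of vanishing of $\psi(y)-\psi(y')$. By hypothesis these two good arcs have contact of order $\lceil\gamma m\rceil$. This contradicts Proposition \ref{prop:gluing}, or Proposition \ref{prop:reduction} in the local case.
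\end{proof}

For a solution of \eqref{eqn:nahm} with data $(B,\alpha)$, put
\[
T_1=\Bigl(|\alpha|^2+\sum|\beta_i|^2\Bigr)^{-1/2}\in(0,\infty],\qquad\sigma=\log t,\qquad(\hat H,\hat B)=(tH(t),tB(t)).
\]
Let $\mathcal Z$ be the set of pairs with $\hat H=[\hat B,\hat B^*]$ and $[\hat H,\hat B]=2\hat B$. These are representations of $\mathfrak{sl}_2$. The next lemma uses Kronheimer's gradient flow \cite{Kronheimer}.

\begin{lemma}\label{lem:scales}
On $1\le t\le2nT_1$ the pair $(\hat H,\hat B)$ is bounded by $C(n)$. The set of $\sigma$ in this range at which its distance from $\mathcal Z$ exceeds $\delta>0$ has measure at most $C(n,\delta)$.
\end{lemma}

\begin{proof}
The bound follows from Lemma \ref{lem:model}(1) and (3). We have $\hat H_\sigma=\hat H-[\hat B,\hat B^*]$ and $\hat B_\sigma=\hat B-\frac12[\hat H,\hat B]$. The bounded function $\frac12|\hat H|^2+2|\hat B|^2-\tr\hat H[\hat B,\hat B^*]$ has derivative $|\hat H_\sigma|^2+4|\hat B_\sigma|^2$. By compactness this has a positive lower bound away from $\mathcal Z$.
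\end{proof}

The idea of the next proof is as follows. A perturbation of $B$ can grow faster than $t^{n-2}$ only while the solution is near the irreducible representation. During that time the distance between two solutions also grows faster, and the two effects cancel.

\begin{proposition}\label{prop:model-holder}
In rank $n\ge2$, the function $\HH$ is locally H\"older with exponent $\frac1{n-1}$.
\end{proposition}

\begin{proof}
We use induction on $n$, starting from $\HH=\alpha$ in rank one. By \eqref{eqn:symmetries} and Lemma \ref{lem:model}(2), it suffices to compare solutions $h,h'$ for trace-free data $(B,\alpha)$ and $(B',\alpha)$, with $b=I$ and $|B|^2+|\alpha|^2\le1$. Then $T_1\ge1$. Put
\[
Y=B'-B,\qquad\eps=|Y|_I,\qquad\mu=|\HH(I,B,\alpha)-\HH(I,B',\alpha)|,\qquad d=\dist(h,h').
\]
By Lemma \ref{lem:semialgebraic}, the modulus of continuity of $\HH$ on a compact semialgebraic set is asymptotic to a multiple of a power. It is therefore enough to prove every exponent less than $\frac1{n-1}$. So we fix $0<\theta<1$ and derive a contradiction from
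\begin{equation}\label{eqn:assumption}
\eps\le\mu^{n-1+\theta}
\end{equation}
when $\mu>0$ is small. Put $\delta=\theta/5$. Constants may depend on $n$ and $\theta$.

\emph{Step 1: two differential inequalities.} Let $\nu(\hat H,\hat B)$ be the smaller of $2$ and the minimum of $\frac14|[\hat H,u]|^2+|[\hat B,u]|^2$ over trace-free Hermitian $u$ of norm one. On $\mathcal Z$ this quadratic form is the Casimir, with eigenvalue $j(j+1)$ on spin $j$. For the irreducible representation, $\nu=2$ and $\frac12\|\ad\hat H\|=n-1$. For every other representation, $\frac12\|\ad\hat H\|\le n-2$. Thus $\frac12\|\ad\hat H\|\le n-2+\frac12\nu$ on all of $\mathcal Z$. Since $\frac d{d\sigma}\log|Y|_h\le\frac12\|\ad\hat H\|$, Lemma \ref{lem:scales} gives
\begin{equation}\label{eqn:Y-growth}
|Y|_h\le C\eps\,t^{n-2+\delta}J\quad\text{for }1\le t\le T_1,\qquad J:=\exp\Bigl(\frac12\int_0^\sigma\nu\Bigr)\in[1,t].
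\end{equation}

Write $h'=he^u$. Then $u$ is trace-free, and $\dot u-\dot u^\dagger=[u,h^{-1}\dot h]$. So the off-diagonal entries of $\dot u$ in an eigenbasis of $u$ have total square norm at least $\frac14|[h^{-1}\dot h,u]|^2$. For small $d$, the second sum in \eqref{eqn:distance} is at least $(1-\delta)|[B,u]|^2-C|Y|_h^2$. Hence there is $\eta>0$ such that, whenever $0<d\le\eta$, the function $\chi=t\dot d/d$ satisfies
\begin{equation}\label{eqn:riccati}
\chi_\sigma+\chi(\chi-1)=\frac{t^2\ddot d}{d}\ge(1-\delta)\nu-C\Bigl(\frac{t|Y|_h}d\Bigr)^2 .
\end{equation}

\emph{Step 2: growth of $d$.} We have $d(0)=0$ and $\dot d(0)=\mu$, and \eqref{eqn:subharmonic} gives $\ddot d\ge-C\eps$ on $[0,1]$. Together with Lipschitz dependence on initial data, this gives $\mu/2\le d(1)\le C\mu$, and $\chi\ge1-C\mu^\theta$ at $t=1$. Let $[1,T]$, with $T\le T_1$, be the largest interval on which
\[
d\le\eta,\qquad\chi\ge\tfrac12,\qquad t|Y|_h/d\le\mu^{\theta/2}.
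\]
The first two conditions give $\log T\le C|\log\mu|$. By \eqref{eqn:riccati}, $\chi_\sigma\ge-C\mu^\theta$ wherever $\chi\le1$. Hence $\chi\ge1-C\mu^\theta|\log\mu|$ on $[1,T]$.

Now $\chi(\chi-1)\le2(\chi-1)$ for $1\le\chi\le2$, and $\nu\le2(\chi-1)$ for $\chi\ge2$. It follows that, almost everywhere,
\[
2(\chi-1)\ge(1-\delta)\nu-\frac d{d\sigma}\min(\chi,2)-C\mu^\theta|\log\mu| .
\]
Integrating gives
\begin{equation}\label{eqn:d-growth}
d\ge c\mu\,tJ^{1-\delta}\quad\text{on }[1,T],\qquad\text{and so}\qquad T\le C/\mu .
\end{equation}
Combining \eqref{eqn:assumption}, \eqref{eqn:Y-growth} and \eqref{eqn:d-growth}, we obtain
\[
t|Y|_h/d\le C(\eps/\mu)\,t^{n-2+2\delta}\le C\mu^{\theta-2\delta}.
\]
For small $\mu$, the second and third conditions defining $T$ therefore hold strictly. So either $d(T)=\eta$ or $T=T_1$.

\emph{Step 3: restarting at time $T$.} Let $h''$ be the solution for $(B',\alpha)$ on $[T,\infty)$ with $h''(T)=h(T)$. The function $\dist(h',h'')$ is nonincreasing, so $d(t)\le d(T)+\dist(h,h'')(t)$ for $t\ge T$. Choose an $h(T)$-orthonormal basis adapted to the flag, and let $\hat B,\hat Y$ be the matrices of $TB,TY$. Differentiating at $T$ and using \eqref{eqn:symmetries} gives
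\begin{equation}\label{eqn:restart}
\tfrac12d(T)\le T\dot d(T)\le\bigl|\HH(I,\hat B,T\alpha)-\HH(I,\hat B+\hat Y,T\alpha)\bigr| .
\end{equation}
Here $(\hat B,T\alpha)$ lies in a fixed compact subset of $\cR$, and $|\hat Y|\le\eta\mu^{\theta/2}$. If $d(T)=\eta$, this contradicts the uniform continuity of $\HH$.

If $T=T_1$, then $(\hat B,T\alpha)$ lies in a compact set of trace-free data whose weights and eigenvalues are not all zero. Every point of this set has at least two blocks. By induction, Lemma \ref{lem:holder-transfer} and \eqref{eqn:time-one}, the right side of \eqref{eqn:restart} is at most $C|\hat Y|^{1/(n-1)}$. Then \eqref{eqn:Y-growth} and \eqref{eqn:d-growth} give
\[
\bigl(\mu TJ^{1-\delta}\bigr)^{n-1}\le C\eps\,T^{n-1+\delta}J .
\]
Since $1\le J\le T\le C/\mu$, we get $\mu^{n-1}\le C\eps T^{2\delta}\le C\mu^{n-1+\theta-2\delta}$. This is false for small $\mu$.
\end{proof}

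Every block has rank at most $n$, so Lemma \ref{lem:holder-transfer} and Proposition \ref{prop:model-holder} prove the following.

\begin{theorem}\label{thm:holder}
In every analytic family of rank $n\ge2$, the map $s\mapsto h_s$ is locally H\"older continuous with exponent $\frac1{n-1}$.
\end{theorem}

\subsection{Optimality}

Let $n\ge3$ and write $\HH(B)=\HH(I,B,0)$. Define $B_{x,q}$ by
\[
e_i\mapsto e_{i+1}\quad(i\le n-2),\qquad e_{n-1}\mapsto qe_1+xe_n,\qquad e_n\mapsto0 .
\]

\begin{lemma}\label{lem:lower}
Fix $0<\theta<1$, and put $x=r^{n/2}$, $\varrho=r^{1-\theta}$ and $q=\varrho^{n-1}$. Then $|\HH(B_{x,0})-\HH(B_{x,q})|\ge cr$ for small $r>0$.
\end{lemma}

\begin{proof}
We compare the $(n,n)$ entries. Conjugation by $\operatorname{diag}(\zeta^i)$, with $|\zeta|=1$, multiplies $B_{x,0}$ by a phase. By uniqueness its solution is diagonal, and $\prod|e_i|=1$. Lemma \ref{lem:model}(1) gives $x|e_n|/|e_i|\le(C/t)^{n-i}$ for $i<n$. Multiplying these inequalities gives
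\[
x^{n-1}|e_n|^n\le Ct^{-n(n-1)/2}.
\]
So $|e_n|\le\frac12$ at some time $t=C'/r$. The function $\log|e_n|^2$ is convex, with initial value $0$ and initial slope $-\HH(B_{x,0})_{nn}$. Hence $\HH(B_{x,0})_{nn}\ge cr$.

Let $h$ and $h'$ be the solutions for $B_{0,q}$ and $B_{x,q}$, and let $d=\dist(h,h')$. The matrix $B_{0,q}$ is a direct sum of a cyclic block and a zero block. By the same symmetry, with $\zeta^{n-1}=1$, the metric $h$ is diagonal, and $|e_n|=1$. So $\HH(B_{0,q})_{nn}=0$, and it remains to prove that $\dot d(0)=o(r)$.

Put $T=1/\varrho$. For $t\ge T$, Lemma \ref{lem:model}(1) gives $|e_{i+1}|/|e_i|\le C\varrho$ for $i\le n-2$, and hence $|e_1|^{-1}\le C\varrho^{(n-2)/2}$. The matrix $I+(x/q)E_{n1}$ conjugates $B_{0,q}$ to $B_{x,q}$. It carries $h$ to a solution $h''$ for $B_{x,q}$ with $\dist(h,h'')\le C(r/\varrho)^{n/2}$ for $t\ge T$. Since $\dist(h',h'')$ is nonincreasing,
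\begin{equation}\label{eqn:increment}
d(2T)-d(T)\le C(r/\varrho)^{n/2}.
\end{equation}

On $[0,2T]$ we have $|B_{0,q}|_h\le C/(1+t)$. In rank $n-1$ the eigenvalues of $\hat H$ on $\mathcal Z$ have absolute value at most $n-2$. Lemma \ref{lem:scales} therefore shows that $Y=B_{x,q}-B_{0,q}$ satisfies
\[
|Y|_h=x/|e_{n-1}|\le C_\delta\,x(1+t)^{(n-2)/2+\delta}
\]
for every $\delta>0$. By \eqref{eqn:subharmonic}, $\ddot d\ge-C(|Y|_h|B_{0,q}|_h+|Y|_h^2)$. Integrating and using \eqref{eqn:increment}, we find
\[
\dot d(0)\le C_\delta\,\varrho^{1-2\delta}(r/\varrho)^{n/2}=C_\delta\,r\cdot\varrho^{-2\delta}r^{\theta(n-2)/2}.
\]
This is $o(r)$ when $\delta$ is small.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $n\ge2$ and $\gamma>\frac1{n-1}$. In the family \eqref{eqn:example}, the harmonic metric is not $\gamma$-H\"older on any neighbourhood of $B=0$.
\end{theorem}

\begin{proof}
If $\gamma>1$ the metric would be locally constant, so the monodromy would be analytic in $B$. This contradicts the trace computation of Example \ref{ex:rank-two}, applied to a small multiple of the matrix used there (extended by zero). So assume that $n\ge3$ and $\gamma\le1$.

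The metric for $B=0$ is flat near $z=0$. It therefore equals $I$ in some holomorphic frame, and after a constant change of basis in \eqref{eqn:example} this frame is the standard one at $z=0$. In this frame, for small $B$, the metric near $z=0$ is given by \eqref{eqn:formula} with $a=0$, and $G,V,L\to I$ as $B\to0$. Let $M(B)$ be the monodromy of $\nabla^1$ around the circle $|z|=\frac12$. Lemma \ref{lem:loop} and the continuity and homogeneity of $\HH$ give
\begin{equation}\label{eqn:first-order}
M(\xi^2B)=I-2\pi i\,\xi^2\bigl(B+\HH(B)-B^*\bigr)+o(\xi^2).
\end{equation}

Choose a rational $\theta\in(0,1)$ with $\gamma(1-\theta)(n-1)>1$. Let $B=B_{x,0}$ and $B'=B_{x,q}$ be as in Lemma \ref{lem:lower}. By Proposition \ref{prop:resolution} and curve selection, there is $m$ such that $B$, $B'$, $\HH(b,B,0)$ and $\HH(b,B',0)$ are all analytic in $r^{1/m}$. By homogeneity, the maps $(\xi,r^{1/m})\mapsto\xi^2B,\ \xi^2B'$ are then good at $0$ and at $\infty$. They are good at the other punctures, where the residues vanish and the weights are constant. So the two harmonic metrics are analytic in $(\xi,r^{1/m})$.

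Suppose that the metric is $\gamma$-H\"older. For each small $\xi$, the expansion of $M(\xi^2B)-M(\xi^2B')$ in $r^{1/m}$ then has no terms of lower order than $q^\gamma$. The same holds for its coefficient of $\xi^2$. By \eqref{eqn:first-order},
\[
\HH(B)-\HH(B')=O(q^\gamma)=o(r),
\]
which contradicts Lemma \ref{lem:lower}.
\end{proof}

\end{document}
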